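\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\coz}{\operatorname{coz}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\smnoind}{\smallskip\noindent}

\begin{document}

\title[A short proof of automatic continuity for local maps]{A short proof of the automatic continuity theorem for local maps between $C_0(\Omega)$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leung, Ng and Wong showed that a local linear map between essential Banach $C_0(\Omega)$-modules is fibrewise bounded off a finite set. They also showed that, when the target is $C_0(\Omega)$-normed, it is a module map which can be unbounded only at finitely many isolated points. We derive their theorem from one elementary lemma, without the theory of Banach bundles or the uniform boundedness principle. The same lemma gives a short proof of their theorem on biseparating maps. One clause in each theorem presupposes that cozero sets of sections are open, and we show by examples that these clauses fail otherwise.
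\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a locally compact Hausdorff space, and let $E$ and $F$ be essential Banach $C_0(\Omega)$-modules. One calls a $\mathbb{C}$-linear map $\theta:E\to F$ \emph{local} if
$$
e\varphi=0\quad\Longrightarrow\quad\theta(e)\varphi=0\qquad(e\in E,\ \varphi\in C_0(\Omega)).
$$
Every module map is local. The question is how much module structure, and how much continuity, locality alone enforces.

\medskip

The model answer is Peetre's characterisation of differential operators \cite{Pe60}. Albrecht and Neumann \cite{AN80} studied the continuity of generalised local operators, and Brown \cite{Br14} treated local maps in operator algebras. For the related class of separating maps, see \cite{Ja90} for scalar functions and \cite{AJ03,GJW03} for vector-valued ones.

\medskip

For Banach modules the answer is the main theorem of Leung, Ng and Wong \cite[Theorem 4.2]{LNW}. It says that the maps $e\mapsto\theta(e)(\omega)$ into the fibres of $F$ have a common bound for $\omega$ outside a finite set, and that the induced map $\tilde\theta$ into sections is a module map. If $F$ is $C_0(\Omega)$-normed (a Hilbert module, for instance), then $\theta$ itself is a module map, and it is the direct sum of a bounded map and finitely many linear maps between fibres over isolated points. Their proof uses the representation of modules by Banach bundles \cite{DG83} and keeps track of three exceptional sets. One argument, with a subsequence extraction, shows that only finitely many of the maps $e\mapsto\theta(e)(\omega)$ are unbounded. The uniform boundedness principle then bounds the others, and limits along nets in the bundle deal with the points left over.

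\medskip

In this paper we work with a single function, namely the norm $c(\omega)\in[0,\infty]$ of $e\mapsto\theta(e)(\omega)$. We show that $c$ is bounded on a \emph{punctured} neighbourhood of each point of the one-point compactification. Compactness then gives the finite set $T=\{c>\kappa\}$ and the common bound $\kappa$ together, and with them the inequality
$$
\|\theta(e)(\omega)\|\ \leq\ \kappa\,\|e(\omega)\|\qquad(e\in E,\ \omega\notin T).
$$
The rest of the theorem follows because a finite open set consists of isolated points. Only the completeness of $E$ and Urysohn's lemma are needed. The same inequality gives the theorem on biseparating maps \cite[Theorem 5.3]{LNW}, with no need to construct and compare point maps for both $\theta$ and $\theta^{-1}$.

\medskip

The individual devices are old. Punctured neighbourhoods are borrowed from the usual proof of Peetre's theorem (see \cite{Pe60,Na68}). Summing disjointly supported elements is the classical gliding hump, found in \cite{BC60,AN80,AJ03}, in the proof of \cite[Theorem 2.1]{Br14} and in \cite[Lemma 3.3]{LNW}. Superlevel sets of the fibre norms occur in \cite{AJ03}, and support points are a standard tool for separating maps \cite{Ja90}. Our contribution is to arrange these so that one lemma replaces Section 3 of \cite{LNW}.

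\medskip

The statements need one correction. In \cite[Definition 2.2]{LNW} the total space of a bundle is Hausdorff, so that the set where a section does not vanish is open. This property is recorded in \cite[Remark 2.5(a)]{LNW} and used in the proofs. It holds for $C_0(\Omega)$-normed modules, but not for all essential modules. Without it two clauses are false: that $\tilde\theta$ is a module map at \emph{every} point (Example \ref{eg:local}), and that a biseparating map induces a \emph{homeomorphism} (Example \ref{eg:sep}). We prove these two clauses whenever the property holds, and say what remains of them when it does not. All the other assertions of both theorems are proved with no additional hypothesis.

\medskip

Section \ref{s:prelim} fixes the notation, and Section \ref{s:lemma} contains the lemma. The main theorem is proved in Section \ref{s:local}. Section \ref{s:sep}, which is not needed for it, deals with biseparating maps.

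\section{Preliminaries and Notations}\label{s:prelim}

\begin{ntn}
Throughout, $\Omega$ and $\Delta$ are locally compact Hausdorff spaces, and $\Omega_\infty=\Omega\cup\{\infty\}$ is the one-point compactification ($\infty$ is isolated if $\Omega$ is compact). We fix essential Banach modules $E$ over $C_0(\Omega)$ and $F$ over $C_0(\Delta)$, and a possibly unbounded $\mathbb{C}$-linear map $\theta:E\to F$. As usual, $E$ is also a unital $C(\Omega_\infty)$-module with $\|e\varphi\|\leq\|e\|\|\varphi\|$. ``Near $x$'' means ``on some neighbourhood of $x$''.
\end{ntn}

For $S\subseteq\Omega_\infty$, let $K^E_S$ be the closed linear span of the elements $e\varphi$ with $e\in E$ and $\varphi\in C(\Omega_\infty)$ vanishing on $S$. When $S\subseteq\Omega$ is finite, we also write $E_{\Omega\setminus S}$ for $K^E_S$. The \emph{fibre} over $\omega\in\Omega_\infty$ is the Banach space $\Xi^E_\omega:=E/K^E_{\{\omega\}}$, and $e(\omega)$ denotes the class of $e$ in it. Directly from the definitions,
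\begin{equation}\label{eq:fibre}
\|e(\omega)\|\leq\|e\|,\qquad(e\varphi)(\omega)=\varphi(\omega)e(\omega),\qquad e(\infty)=0.
\end{equation}
We put $\coz e:=\{\omega\in\Omega:e(\omega)\neq0\}$. The same notation is used for $F$, and $\tilde\theta(e)$ stands for the section $\nu\mapsto\theta(e)(\nu)$. No topology on the union of the fibres will be needed.

\begin{defn}
(a) $F$ is \emph{full} if $\Xi^F_\nu\neq\{0\}$ for every $\nu\in\Delta$.

\smnoind (b) $F$ \emph{has open cozero sets} if $\coz f$ is open for every $f\in F$.

\smnoind (c) $F$ is \emph{$C_0(\Delta)$-normed} if there is a subadditive map $|\cdot|:F\to C_0(\Delta)_+$ with $|f\varphi|=|f||\varphi|$ and $\|f\|=\sup|f|$ ($f\in F$, $\varphi\in C_0(\Delta)$).
\end{defn}

\begin{rem}\label{rem:normed}
If $F$ is $C_0(\Delta)$-normed, then $\|f(\nu)\|=|f|(\nu)$. This is well known and quickly checked. The rule $|f\varphi|=|f||\varphi|$ extends to $\varphi\in C(\Delta_\infty)$, as one sees on multiplying by elements of $C_0(\Delta)_+$. So $f\mapsto|f|(\nu)$ is a seminorm which is dominated by the norm and vanishes on $K^F_{\{\nu\}}$, whence $|f|(\nu)\leq\|f(\nu)\|$. Conversely, $\|f(\nu)\|\leq\|f\lambda\|=\sup|f|\lambda$ whenever $\lambda\in C_0(\Delta)$ and $0\leq\lambda\leq1=\lambda(\nu)$, and we may shrink the support of $\lambda$ to $\nu$.

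Thus $\nu\mapsto\|f(\nu)\|$ belongs to $C_0(\Delta)$ and has supremum $\|f\|$. In particular, $F$ has open cozero sets.
\end{rem}

\section{A technical lemma}\label{s:lemma}

For $\nu\in\Delta$, set
$$
c(\nu)\ :=\ \sup_{\|e\|\leq1}\|\theta(e)(\nu)\|\ \in\ [0,\infty].
$$
The main theorem uses only the case $\Delta=\Omega$, $\sigma=\mathrm{id}$ of the following lemma.

\begin{lem}\label{lem:key}
Let $\sigma:\Delta\to\Omega_\infty$ be a map such that, for all $e\in E$ and $\nu\in\Delta$,
\begin{equation}\label{eq:germ}
\theta(e\varphi)(\nu)=0\quad\text{whenever $\varphi\in C(\Omega_\infty)$ vanishes near $\sigma(\nu)$.}
\end{equation}
Then there is $\kappa>0$ such that $T:=\{\nu\in\Delta:c(\nu)>\kappa\}$ has finite image $\sigma(T)$, and
\begin{equation}\label{eq:est}
\|\theta(e)(\nu)\|\ \leq\ \kappa\,\|e(\sigma(\nu))\|\qquad(e\in E,\ \nu\in\Delta\setminus T).
\end{equation}
If $F$ is $C_0(\Delta)$-normed, then $T$ is open.
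\end{lem}

\begin{proof}
We claim that each $x\in\Omega_\infty$ has an open neighbourhood $U$ such that $c$ is bounded on $\sigma^{-1}(U\setminus\{x\})$. Suppose that some $x$ has none. Starting from $U_0:=\Omega_\infty$, choose successively $\nu_n\in\Delta$ with
$$
\sigma(\nu_n)\in U_{n-1}\setminus\{x\}\quad\text{and}\quad c(\nu_n)>n2^n,
$$
and disjoint open sets $U_n,V_n\subseteq U_{n-1}$ containing $x$ and $\sigma(\nu_n)$ respectively. The sets $V_n$ are then pairwise disjoint. Take $e_n\in E$ with $\|e_n\|\leq2^{-n}$ and $\|\theta(e_n)(\nu_n)\|>n$, and a continuous $\lambda_n:\Omega_\infty\to[0,1]$ which is $1$ near $\sigma(\nu_n)$ and $0$ off $V_n$. The element $e:=\sum_k e_k\lambda_k$ satisfies $e\lambda_n=e_n\lambda_n^2$. Applying \eqref{eq:germ} to $1-\lambda_n$ and to $1-\lambda_n^2$, we get
$$
\theta(e)(\nu_n)\ =\ \theta(e\lambda_n)(\nu_n)\ =\ \theta(e_n\lambda_n^2)(\nu_n)\ =\ \theta(e_n)(\nu_n).
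$$
Hence $\|\theta(e)\|>n$ for all $n$, which is absurd. This proves the claim.

Finitely many of these neighbourhoods, belonging to $x_1,\dots,x_m$ say, cover $\Omega_\infty$. If $\kappa>0$ exceeds the $m$ corresponding bounds, then $\sigma(T)\subseteq\{x_1,\dots,x_m\}$.

For $\nu\notin T$, the map $e\mapsto\theta(e)(\nu)$ has norm at most $\kappa$. It vanishes on $K^E_{\{\sigma(\nu)\}}$ by \eqref{eq:germ}, because a continuous function vanishing at $\sigma(\nu)$ is a uniform limit of ones vanishing near $\sigma(\nu)$. Passing to the quotient gives \eqref{eq:est}. Finally, if $F$ is $C_0(\Delta)$-normed, then $c$ is a supremum of continuous functions, and so $T$ is open.
\end{proof}

\section{Applications to local linear mappings}\label{s:local}

We now prove \cite[Theorem 4.2]{LNW}, with the correction described in the Introduction.

\begin{thm}\label{thm:main}
Let $\theta:E\to F$ be a local $\mathbb{C}$-linear map between essential Banach $C_0(\Omega)$-modules.

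\smnoind (a) There are a finite set $T\subseteq\Omega$ and $\kappa>0$ with
$$
\|\theta(e)(\omega)\|\ \leq\ \kappa\|e(\omega)\|\ \leq\ \kappa\|e\|\qquad(e\in E,\ \omega\in\Omega\setminus T).
$$
The identity
\begin{equation}\label{eq:mod}
\theta(e\varphi)(\omega)\ =\ \varphi(\omega)\,\theta(e)(\omega)\qquad(e\in E,\ \varphi\in C_0(\Omega))
\end{equation}
holds at every $\omega\notin T$ and at every isolated point $\omega$ of $\Omega$. If $F$ has open cozero sets, it holds everywhere; that is, $\tilde\theta$ is a module map.

\smnoind (b) If $F$ is $C_0(\Omega)$-normed, then $\theta$ is a module map, and $T$ can be taken to consist of isolated points of $\Omega$. Moreover,
$$
E=E_{\Omega\setminus T}\oplus\bigoplus_{\nu\in T}\Xi^E_\nu,\qquad
F=F_{\Omega\setminus T}\oplus\bigoplus_{\nu\in T}\Xi^F_\nu,\qquad
\theta=\theta_0\oplus\bigoplus_{\nu\in T}\theta_\nu,
$$
where $\theta_0:E_{\Omega\setminus T}\to F_{\Omega\setminus T}$ is bounded and linear, and each $\theta_\nu:\Xi^E_\nu\to\Xi^F_\nu$ is linear. In particular, $\theta$ is bounded if $\Omega$ has no isolated point.
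\end{thm}

\begin{proof}
(a) If $\varphi\in C(\Omega_\infty)$ vanishes near $\omega\in\Omega$, choose $\mu\in C_0(\Omega)$ with $\mu(\omega)=1$ and $\varphi\mu=0$. Locality gives $\theta(e\varphi)\mu=0$, and so $\theta(e\varphi)(\omega)=0$. Thus Lemma \ref{lem:key} applies with $\sigma=\mathrm{id}$ and provides $T$ and $\kappa$.

Given $e\in E$ and $\varphi\in C_0(\Omega)$, put $d:=\theta(e\varphi)-\theta(e)\varphi$. Then
$$
d(\omega)\ =\ \theta\big(e(\varphi-\varphi(\omega)1)\big)(\omega).
$$
This is zero for $\omega\notin T$ by \eqref{eq:est}, and for isolated $\omega$ by \eqref{eq:germ}. So $\coz d$ is a finite set of non-isolated points. If it is open, it must be empty.

\smnoind (b) By part (a) and Remark \ref{rem:normed}, $\|d\|=\sup_\omega\|d(\omega)\|=0$, so $\theta$ is a module map. The finite set $T$ is open by Lemma \ref{lem:key}, so its points are isolated. Their characteristic functions $\chi_\nu$ ($\nu\in T$) are therefore orthogonal idempotents in $C_0(\Omega)$; let $\chi_T$ be their sum. Then
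$$
E\ =\ E(1-\chi_T)\oplus\bigoplus_{\nu\in T}E\chi_\nu,
$$
where $E(1-\chi_T)=E_{\Omega\setminus T}$ and $E\chi_\nu\cong E/E(1-\chi_\nu)=\Xi^E_\nu$. The same holds for $F$, and the module map $\theta$ respects these decompositions. For $e\in E_{\Omega\setminus T}$, the element $\theta(e)$ vanishes on $T$, and so $\|\theta(e)\|\leq\kappa\|e\|$ by part (a).
\end{proof}

For a general $F$, the exceptional points in \eqref{eq:mod} do occur.

\begin{eg}\label{eg:local}
Let $\Omega=[0,1]$ and $E=C[0,1]$, and let $F=\mathbb{C}$ with the action $z\cdot\varphi:=z\varphi(0)$, as in the second summand of \cite[Example 4.3]{LNW}. The fibre of $F$ over $0$ is $F$ itself, and all its other fibres are zero. Let $\theta:E\to F$ be any linear extension of the functional $e\mapsto e'(0)$ from the subspace of functions differentiable at $0$. If $e\varphi=0$, then either $\varphi(0)=0$ or $e$ vanishes near $0$. In both cases $\theta(e)\cdot\varphi=0$, so $\theta$ is local. However, for $\varphi(t)=t$,
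$$
\theta(1\cdot\varphi)\ =\ 1\ \neq\ 0\ =\ \theta(1)\cdot\varphi.
$$
Thus \eqref{eq:mod} fails at $0$, and $\tilde\theta$ is not a module map.
\end{eg}

\begin{rem}
The versions for two base spaces in \cite[Proposition 3.5 and Theorem 3.7]{LNW} follow in the same way. Their hypotheses provide an injection $\sigma:\{c>0\}\to\Omega$ satisfying \eqref{eq:germ}, which we extend to $\Delta$ by the value $\infty$. The set $T$ of Lemma \ref{lem:key} is then finite. Suppose that $F$ is $C_0(\Delta)$-normed, so that $T$ consists of isolated points. If the points of $\sigma(T)$ are isolated too, then \eqref{eq:germ} and \eqref{eq:est} give $\theta(e\varphi)(\nu)=\varphi(\sigma(\nu))\theta(e)(\nu)$ for all $\nu$. Hence $\theta(e\chi_{\sigma(\nu)})=\theta(e)\chi_\nu$ for $\nu\in T$, and $\theta$ decomposes as above.
\end{rem}

\section{Applications to separating mappings}\label{s:sep}

Write $e\perp g$ if $\coz e\cap\coz g=\emptyset$. A linear bijection $\theta:E\to F$ is \emph{biseparating} if
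$$
e\perp g\quad\Longleftrightarrow\quad\theta(e)\perp\theta(g)\qquad(e,g\in E).
$$
We shall use the fact that, for a finite set $S\subseteq\Omega$,
\begin{equation}\label{eq:finite}
E_{\Omega\setminus S}\ =\ \{e\in E:e(s)=0\text{ for all }s\in S\}.
\end{equation}
The inclusion $\subseteq$ and the case $S=\emptyset$ are clear. Otherwise, choose $\psi_s\in C(\Omega_\infty)$ ($s\in S$) with sum $1$ and with $\psi_s=0$ on $S\setminus\{s\}$. If $e(s)=0$ for all $s\in S$, then each $e\psi_s$ lies in $K^E_{\{s\}}\psi_s\subseteq K^E_S$, and so $e\in K^E_S$.

The next result is \cite[Theorem 5.3]{LNW}, together with the exact condition for $\sigma$ to be a homeomorphism.

\begin{thm}\label{thm:sep}
Let $E$ be a full essential Banach $C_0(\Omega)$-module, $F$ a full essential Banach $C_0(\Delta)$-normed module, and $\theta:E\to F$ a biseparating linear bijection.

\smnoind (a) There is a continuous bijection $\sigma:\Delta\to\Omega$ such that
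\begin{equation}\label{eq:cov}
\theta(e\varphi)(\nu)\ =\ \varphi(\sigma(\nu))\,\theta(e)(\nu)\qquad(e\in E,\ \varphi\in C(\Omega_\infty),\ \nu\in\Delta).
\end{equation}
It is a homeomorphism if and only if $E$ has open cozero sets. In that case $\theta(e\varphi)=\theta(e)(\varphi\circ\sigma)$ for all $e\in E$ and $\varphi\in C_0(\Omega)$.

\smnoind (b) For some finite set $T$ of isolated points of $\Delta$, the map $\theta$ restricts to a Banach space isomorphism $\theta_0:E_{\Omega\setminus\sigma(T)}\to F_{\Delta\setminus T}$.
\end{thm}

\begin{proof}
Since $F$ is full and $C_0(\Delta)$-normed and $\theta$ is onto, the sets $\coz\theta(g)$ ($g\in E$) form a base for the topology of $\Delta$.

\smnoind\emph{Step 1: the map $\sigma$.} For $\nu\in\Delta$, the set
$$
\{\varphi\in C(\Omega_\infty):\theta(e\varphi)(\nu)=0\text{ for all }e\in E\}
$$
is a proper ideal, so its members have a common zero $\sigma(\nu)\in\Omega_\infty$. Given a neighbourhood $U$ of $\sigma(\nu)$, take $\psi\in C(\Omega_\infty)$ with $\psi(\sigma(\nu))=1$ and $\supp\psi\subseteq U$. As $\psi$ is not in the ideal, $\theta(g\psi)(\nu)\neq0$ for some $g\in E$. If $\varphi$ vanishes on $U$, then $e\varphi\perp g\psi$, and so $\theta(e\varphi)(\nu)=0$. This proves \eqref{eq:germ} at every point of $\Delta$. By \eqref{eq:germ}, in turn, $\sigma$ maps the neighbourhood $\coz\theta(g\psi)$ of $\nu$ into $\supp\psi\subseteq U$. Hence $\sigma$ is continuous. Let $\kappa$ and the open set $T$ be given by Lemma \ref{lem:key}.

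\smnoind\emph{Step 2: for all $e\in E$ and $\nu\in\Delta$,}
\begin{equation}\label{eq:zero}
e(\sigma(\nu))=0\quad\Longrightarrow\quad\theta(e)(\nu)=0.
\end{equation}
For $\nu\notin T$ this follows from \eqref{eq:est}. Let $\nu\in T$. Since $\sigma(T)$ is finite, the set $V:=T\cap\sigma^{-1}(\sigma(\nu))$ is open, and we may pick $g\in E$ with $\nu\in\coz\theta(g)\subseteq V$. If $\varphi$ vanishes near $\sigma(\nu)$, then $\theta(g\varphi)$ vanishes on $V$ by \eqref{eq:germ}. So $g\varphi\perp g$, that is, $\varphi=0$ on $\coz g$. It follows that $\coz g\subseteq\{\sigma(\nu)\}$. Therefore $e(\sigma(\nu))=0$ implies $e\perp g$, hence $\theta(e)\perp\theta(g)$ and $\theta(e)(\nu)=0$.

Applying \eqref{eq:zero} to $e(\varphi-\varphi(\sigma(\nu))1)$ gives \eqref{eq:cov}. We may also read \eqref{eq:zero} as $\sigma(\coz\theta(e))\subseteq\coz e$. This shows that $\sigma(\Delta)\subseteq\Omega$. It also shows that $\sigma$ is injective, because distinct points lie in disjoint sets $\coz\theta(g_1)$ and $\coz\theta(g_2)$, and then $g_1\perp g_2$. So the open set $T$ is finite, and its points are isolated.

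\smnoind\emph{Step 3: proof of (b).} For $\nu\in T$, the element $g$ of Step 2 is now seen to satisfy $\coz\theta(g)=\{\nu\}$ and $\coz g=\{\sigma(\nu)\}$. As $\theta$ is biseparating, \eqref{eq:zero} is thus an equivalence for $\nu\in T$. By \eqref{eq:finite}, $\theta$ maps $E_{\Omega\setminus\sigma(T)}$ onto $F_{\Delta\setminus T}$. This restriction $\theta_0$ is bounded by \eqref{eq:est}, so it is an isomorphism by the open mapping theorem.

\smnoind\emph{Step 4: $\sigma(\coz\theta(e))=\coz e$ for all $e\in E$.} Let $\omega\in\Omega\setminus\sigma(\coz\theta(e))$; we must show that $e(\omega)=0$. For $\omega\in\sigma(T)$ this was done in Step 3. Otherwise, fix $\epsilon>0$. The set $C:=T\cup\{\nu:\|\theta(e)(\nu)\|\geq\epsilon\}$ is compact and $\omega\notin\sigma(C)$. Choose a continuous $\lambda:\Omega_\infty\to[0,1]$ which is $1$ at $\omega$ and $0$ on $\sigma(C)$. Then $e\lambda\in E_{\Omega\setminus\sigma(T)}$, and $\|\theta(e\lambda)\|\leq\epsilon$ by \eqref{eq:cov}. Hence
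$$
\|e(\omega)\|\ \leq\ \|e\lambda\|\ \leq\ \epsilon\,\|\theta_0^{-1}\|,
$$
and letting $\epsilon\to0$ gives $e(\omega)=0$.

Thus $\sigma$ carries the members of a base of $\Delta$ onto the sets $\coz e$ ($e\in E$). These cover $\Omega$ because $E$ is full, so $\sigma$ is onto. Moreover, $\sigma$ is open precisely when they are all open. The last assertion of (a) follows from \eqref{eq:cov} and Remark \ref{rem:normed}.
\end{proof}

In particular, $\sigma$ is a homeomorphism when $E$ is $C_0(\Omega)$-normed, which covers Hilbert modules and continuous fields of Banach spaces. In general it need not be.

\begin{eg}\label{eg:sep}
Let $\Omega=[0,1]$, and let $\Delta$ be the same set with the discrete topology. Let $E$ and $F$ both be $c_0(\Delta)$, with $C(\Omega)$ and $C_0(\Delta)$ respectively acting by pointwise multiplication. Since finitely supported functions are dense, all the fibres of both modules over points of $[0,1]$ are $\mathbb{C}$, and the quotient maps are the point evaluations. So the identity map $E\to F$ satisfies the hypotheses of Theorem \ref{thm:sep}, although $\Omega$ and $\Delta$ are not homeomorphic.
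\end{eg}

\end{document}
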